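\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LOCAL}{LOCAL\xspace}
\newcommand{\CONGEST}{CONGEST\xspace}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\poly}{poly}

\title{\bfseries Linial for Lists by a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maus and Tonoyan [DISC'20] proved that an $m$-colored directed graph of maximum outdegree $\beta$ can be list colored in two rounds of the \LOCAL model, provided that each list has $\Omega(\beta^2(\log\beta+\log\log m+\log\log|\C|))$ colors, where $\C$ is the color space. We give a short, self-contained proof of their theorem, including its constants and message sizes. Each input color is assigned several random sets of list positions, and a union bound shows that one of them stays uncovered whatever the outneighbors choose. The proof needs neither the conflict coloring framework nor bounds on pairwise intersections. It also yields a stronger statement, as the term $\log\log|\C|$ disappears.
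\end{abstract}

\section{Introduction}\label{sec:intro}

Linial's \emph{color reduction}~\cite{Lin92} is a basic tool for coloring in the \LOCAL model.\footnote{The $n$ nodes of the input graph have distinct $O(\log n)$-bit identifiers and exchange messages with their neighbors in synchronous rounds. Local computation is unrestricted. Messages have arbitrary length in \LOCAL and $O(\log n)$ bits in \CONGEST. All algorithms in this paper are deterministic, and logarithms are binary.}
In one round, it turns a proper $m$-coloring of a graph of maximum degree $\Delta$ into one with $O(\Delta^2\log m)$ colors. If the edges are oriented, the maximum outdegree $\beta$ can take the place of $\Delta$~\cite{BE10}. The algorithm rests on \emph{cover-free families}~\cite{EFF85}, whose existence follows from a few lines of the probabilistic method.

The $(\Delta+1)$-coloring algorithms of~\cite{Bar16,FHK16,BEG18}, whose runtime is sublinear in $\Delta$, need more than this. They color subgraphs of small outdegree one after another, so a node must avoid the colors that its neighbors took earlier. This is a \emph{list coloring} problem: node $v$ has to output a color from its own list $L_v\subseteq\C$, and adjacent nodes have to output different colors. Fraigniaud, Heinrich and Kosowski~\cite{FHK16} solved it for lists of size $10\beta^2\ln\Delta$ in $O(\log^*(\Delta+m))$ rounds. Maus and Tonoyan then showed that two rounds are enough. The following is their main theorem.\footnote{The bit counts are those of~\cite[Sec.~3]{MT20}. The statement in their introduction allows a longer second message, of $l_0/\beta^2$ bits.}

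\begin{theorem}[Linial for Lists~\cite{MT20}]\label{thm:MT}
Let a directed graph of maximum outdegree $\beta$ be given with a proper $m$-coloring and with lists $L_v\subseteq\C$, each of size at least
\[
l_0=4e\beta^2(4\log\beta+\log\log|\C|+\log\log m+8).
\]
Then a list coloring can be computed in $2$ rounds in \LOCAL. A node's first message has at most $l_0\lceil\log|\C|\rceil+\lceil\log m\rceil$ bits, and its second has at most $\lceil l_0/(4e\beta^2)\rceil$ bits.
\end{theorem}

The proof in~\cite{MT20} is considerably longer than Linial's. It lifts list coloring first to a conflict coloring problem on sets of colors and then to one on collections of such sets, each with its own intersection threshold. Collections with many conflicts are discarded. An averaging argument shows that half of the collections survive, and a symmetry argument transfers their conflict bounds from one list to another. Finally, estimates of binomial coefficients show that the lifted problem can be solved greedily, without communication.

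\subsection{Our Contribution}

We replace all of these steps by one probabilistic lemma (Lemma~\ref{lem:exist}), whose proof is only slightly longer than Linial's argument. It gives the following strengthening of Thm.~\ref{thm:MT}.

\begin{theorem}[Linial for Lists, Any Color Space]\label{thm:main}
Let $b=\lceil4\log\beta+\log\log m\rceil+6$. Let a directed graph of outdegree at most $\beta$ be given with a proper $m$-coloring and with lists of size at least $l=4\beta^2b$. Then a list coloring can be computed in $2$ rounds in \LOCAL. A node's first message consists of its input color and $l$ colors of its list, and its second has $b$ bits. Messages are sent to in-neighbors only.
\end{theorem}

Compared with~\cite{FHK16}, the two-round algorithm of~\cite{MT20} gave up independence of the color space and applicability to local conflict coloring. The new proof restores both.
\begin{itemize}
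\item \textbf{\boldmath $(\deg+1)$-list coloring (see Cor.~\ref{cor:deg}):} The runtime $O(\sqrt{\Delta\log\Delta})+\frac12\log^*n$, obtained in~\cite{MT20} for $|\C|\le2^{\poly(\Delta)}$, holds for every color space, still with one long message per node.
\item \textbf{Local conflict coloring (see Thm.~\ref{thm:conflict}):} Two rounds also suffice when each edge has its own conflict relation of degree $d$, with lists of size $O(d\beta^2(1+\log(d\beta)+\log\log m))$.
\end{itemize}

\subsection{Technical Overview}

We keep the communication pattern of~\cite{MT20}. Each node has $r$ candidate sublists. After seeing the inputs of its outneighbors, it commits to one candidate. After seeing their commitments, it takes a color of its candidate that occurs in none of theirs. What changes is the property required of the candidates, and the way they are found.

The candidates in~\cite{MT20} are built so that the chosen ones have small \emph{pairwise intersections}. We ask only for what the algorithm uses: some candidate of the node is \emph{not covered}, however the outneighbors choose. For random candidates this is easy to check. The outneighbors have $r^\beta$ ways to choose. If each way blocks at most half of the list, then a candidate made of $2\beta\log r$ random colors can be covered with probability at most $r^{-\beta}$. All $r$ candidates therefore fail with probability at most $r^{-\beta r}$. Thus the candidates' size is logarithmic in $r$, while the failure probability is exponentially small in $r$. This is where the double logarithm in the list size comes from.

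To remove the color space, we let the candidates be sets of \emph{positions} in the list. All that matters about an outneighbor's list is then how its positions correspond to the node's own. There are at most $l^l$ such maps, whatever the size of $\C$, and the union bound can afford all of them.

\subsection{Further Related Work}

Our argument extends Linial's random construction of cover-free families~\cite{Lin92}. The idea of achieving color space independence by renaming every list to an initial segment of the integers is from~\cite{FHK16}. Assigning several candidate sets to each input color, and letting a node choose according to its list, goes back to Barenboim~\cite{Bar16}, whose sets are graphs of polynomials. His procedure is simple and takes one round, but it needs lists of size $\Omega(\beta\sqrt{|\C|})$.

Fuchs and Kuhn~\cite{FK23} generalized Thm.~\ref{thm:MT} to list defective coloring, building on the lifted problems of~\cite{MT20}. They later gave a simpler two-sweep algorithm~\cite{FK24,FK26a} for lists of size $\beta^2+\beta+1$, which takes $O(\beta^2+\log^*n)$ rounds. Recently, they combined Barenboim's procedure with a sequence of hash functions, found by the probabilistic method and tried one after another, to solve $(\deg+1)$-list coloring in $O(\sqrt\Delta\log(1+|\C|/\Delta)+\log^*n)$ rounds~\cite{FK26b}. This is faster than Cor.~\ref{cor:deg} for small color spaces, in particular for $(\Delta+1)$-coloring. These algorithms do not give the two-round guarantee of Thm.~\ref{thm:MT}, and we know of no earlier proof of it that avoids the construction of~\cite{MT20}.

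\subsection{Roadmap}

Section~\ref{sec:setup} fixes notation and recalls Linial's argument. Section~\ref{sec:main} contains the whole proof of Theorems~\ref{thm:MT} and~\ref{thm:main} and uses no outside results. Sections~\ref{sec:deg} and~\ref{sec:conflict} derive the two consequences above, and Section~\ref{sec:discussion} discusses limitations.

\section{Basic Setup and Linial's Color Reduction}\label{sec:setup}

We write $[t]=\{1,\dots,t\}$, and $x_v\in[m]$ for the input color of node $v$. As in~\cite{MT20}, all nodes know $m$ and $\beta$. We assume $\beta\ge1$ and $m,|\C|\ge2$, so that the logarithms in the theorems are defined.

As a warmup, suppose that all lists equal $[l]$, where $l=2\beta k$. For each $x\in[m]$, form a set $S_x$ from $k$ independent uniform samples of $[l]$. Any $\beta$ of the other sets occupy at most half of $[l]$, so they cover $S_x$ with probability at most $2^{-k}$. Hence, if $2^k>m^{\beta+1}$, there is a family in which no set is covered by $\beta$ others. Node $v$ learns the input colors of its outneighbors and outputs an element of $S_{x_v}$ that lies in none of their sets. This is Linial's reduction to $O(\beta^2\log m)$ colors. The next section runs the same argument with $r$ sets per input color.

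\section{Linial for Lists}\label{sec:main}

Throughout this section,
\[
b=\lceil4\log\beta+\log\log m\rceil+6,\qquad r=2^b,\qquad k=2\beta b,\qquad l=2\beta k=4\beta^2b .
\]
Since $r\ge64\beta^4\log m$, we have $4\beta^2\le\sqrt r/2$ and $m^2<2^{r/2}$. Since $b\ge4$, we have $b\le\sqrt r$. Therefore
\begin{equation}\label{eq:param}
l\le r/2\qquad\text{and}\qquad m^2\,l^{\,l}<2^{r/2}\,r^{r/2}\le r^r .
\end{equation}

\subsection{Adaptively Cover-Free Families}

A \emph{view} consists of an input color $x\in[m]$, input colors $x_1,\dots,x_\beta\in[m]\setminus\{x\}$ (not necessarily distinct), and maps $f_1,\dots,f_\beta\colon[l]\to[l]$. It models what a node knows after the first round, with $f_a$ translating the list positions of the $a$-th outneighbor into those of the node.

Consider a family of sets $S_{x,i}\subseteq[l]$, indexed by $x\in[m]$ and $i\in[r]$. An index $i\in[r]$ is \emph{safe} for a view if
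\begin{equation}\label{eq:safe}
S_{x,i}\not\subseteq f_1(S_{x_1,j_1})\cup\dots\cup f_\beta(S_{x_\beta,j_\beta})
\qquad\text{for all } j_1,\dots,j_\beta\in[r].
\end{equation}
The family is \emph{adaptively cover-free} if every view has a safe index.

\subsection{Algorithm}

Suppose that all nodes know the same adaptively cover-free family. Each node $v$ keeps $l$ distinct colors $c_v(1),\dots,c_v(l)$ of its list and discards the rest. Let $u_1,u_2,\dots$ be its outneighbors.
\begin{itemize}
\item \textbf{First round.} Node $v$ sends $x_v$ and $c_v(1),\dots,c_v(l)$ to its in-neighbors. From the messages it receives, it forms the view with $x=x_v$, $x_a=x_{u_a}$, and
\[
f_a(p)=\begin{cases}q&\text{if }c_{u_a}(p)=c_v(q),\\ 1&\text{if there is no such }q.\end{cases}
\]
It selects an index $i_v$ that is safe for this view.
\item \textbf{Second round.} Node $v$ sends $i_v$ to its in-neighbors and receives the indices $j_a=i_{u_a}$. It selects a position $q_v\in S_{x_v,i_v}\setminus\bigcup_{a=1}^\beta f_a(S_{x_a,j_a})$ and outputs the color $c_v(q_v)$.
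\end{itemize}
If $v$ has fewer than $\beta$ outneighbors, it fills in the missing $x_a\ne x_v$, $f_a$ and $j_a$ arbitrarily.

\begin{lemma}[Correctness]\label{lem:alg}
The algorithm computes a list coloring.
\end{lemma}
\begin{proof}
The input coloring is proper, so $v$ does form a view, and $i_v$ exists. The position $q_v$ exists by~\eqref{eq:safe}, and $c_v(q_v)\in L_v$. If an outneighbor $u=u_a$ had the same output as $v$, then $q_v=f_a(q_u)$. But $q_u\in S_{x_u,i_u}=S_{x_a,j_a}$, so this contradicts the choice of $q_v$.
\end{proof}

\subsection{Existence of the Family}

\begin{lemma}[Existence]\label{lem:exist}
There is an adaptively cover-free family.
\end{lemma}
\begin{proof}
Let each $S_{x,i}$ be the set of values of $k$ uniform samples from $[l]$, where all samples are independent (so repetitions are allowed).

Fix a view, and condition on all sets $S_{y,j}$ with $y\ne x$. This determines the at most $r^\beta$ unions in~\eqref{eq:safe}, and each of them has at most $\beta k=l/2$ elements. An index $i$ is unsafe only if all $k$ samples of $S_{x,i}$ fall into one of these unions, which has probability at most
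\[
r^\beta\cdot2^{-k}=r^\beta\cdot r^{-2\beta}=r^{-\beta}.
\]
The sets $S_{x,1},\dots,S_{x,r}$ are still independent under the conditioning, so the view has no safe index with probability at most $r^{-\beta r}$.

There are at most $m^{\beta+1}l^{\,l\beta}\le(m^2l^{\,l})^\beta$ views. By~\eqref{eq:param}, the probability that some view has no safe index is at most $(m^2l^{\,l}/r^r)^\beta<1$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:MT}]
Knowing $m$ and $\beta$, every node finds the lexicographically first adaptively cover-free family by exhaustive search (Lemma~\ref{lem:exist}). This takes no communication and no randomness. The nodes then run the algorithm, which is correct by Lemma~\ref{lem:alg}. The first message is an input color and $l$ list colors, that is, $l\lceil\log|\C|\rceil+\lceil\log m\rceil$ bits. The second is an index in $[r]$, that is, $b$ bits. This proves Thm.~\ref{thm:main}. Thm.~\ref{thm:MT} follows because
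\[
b<4\log\beta+\log\log m+7<\frac{l_0}{4e\beta^2},\qquad\text{and hence}\qquad l=4\beta^2b<l_0/e .\qedhere
\]
\end{proof}

\section{Application: $(\deg+1)$-List Coloring}\label{sec:deg}

In \emph{$(\deg+1)$-list coloring}, the graph is undirected and each node has more colors in its list than it has neighbors.

\begin{corollary}\label{cor:deg}
For every color space, $(\deg+1)$-list coloring of graphs of maximum degree $\Delta\ge2$ takes $O(\sqrt{\Delta\log\Delta})+\frac12\log^*n$ rounds in \LOCAL. Each node broadcasts a subset of its list once, and all its other messages have $O(\log n)$ bits.
\end{corollary}

The derivation is the degree-halving scheme of~\cite{FHK16,MT20} and contains no new idea. It uses the following known results.

\begin{lemma}\label{lem:known}
On graphs of maximum degree at most $D$, the following can be computed in \CONGEST.
\begin{enumerate}
\item A proper $O(D^2)$-coloring, in $\frac12\log^*n+O(1)$ rounds, or in $O(\log^*m)$ rounds if a proper $m$-coloring is given~\cite{Lin92,SV93}.
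\item Given a proper $m$-coloring and an integer $1\le\beta\le D$, a partition of the nodes into $O(D/\beta)$ parts, with an orientation of outdegree at most $\beta$ of the subgraph induced by each part, in $O(D/\beta+\log^*m)$ rounds (\cite{BEG18}, in the form stated in~\cite[Sec.~2.2]{FK26b}).
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Cor.~\ref{cor:deg}]
Compute a proper coloring with $m=O(\Delta^2)$ colors, and let $B=\lceil4\log\Delta+\log\log m\rceil+6=O(\log\Delta)$. Call a color of $L_v$ \emph{free} if no neighbor of $v$ has output it. An uncolored node always has more free colors than uncolored neighbors. We maintain a bound $D$, initially $\Delta$, on the degree of the subgraph induced by the uncolored nodes.

While $D\ge8B$, we run the following \textbf{phase}. Partition the uncolored subgraph by Lemma~\ref{lem:known}, with $\beta=\lfloor\sqrt{D/(8B)}\rfloor\ge1$, and process the $O(\sqrt{DB})$ parts in turn. In each part, the nodes with at least $D/2$ free colors apply Thm.~\ref{thm:main} to their lists of free colors and then announce their outputs. The theorem applies because $D/2\ge4\beta^2B\ge l$. A node that is skipped has fewer than $D/2$ free colors, and thus fewer than $D/2$ uncolored neighbors. After the phase we may therefore replace $D$ by $\lfloor D/2\rfloor$. A phase takes $O(\sqrt{DB}+\log^*m)$ rounds, so all phases together take $O(\sqrt{\Delta\log\Delta})$ rounds.

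Once $D<8B$, we \textbf{finish} by computing an $O(D^2)$-coloring of the uncolored subgraph and letting its color classes pick free colors one class at a time. This takes $O(\log^2\Delta)$ rounds.

A node colored in a phase broadcasts its truncated list to all its neighbors, and later announces its output by its position in that list. A node colored at the end broadcasts a single color. Every other message has $O(\log n)$ bits.
\end{proof}

\section{Local Conflict Coloring}\label{sec:conflict}

In \emph{local conflict coloring}~\cite{FHK16}, each edge carries a set of forbidden pairs of outputs, known to both endpoints. The \emph{conflict degree} is at most $d$ if, on every edge, each color of either endpoint is in at most $d$ forbidden pairs. List coloring is a special case with $d=1$.

\begin{theorem}[Local Conflict Coloring]\label{thm:conflict}
For conflict degree at most $d$, where $d\ge1$, Thm.~\ref{thm:main} holds for local conflict coloring with $b=\lceil4\log(d\beta)+\log\log m\rceil+6$ and $l=4d\beta^2b$.
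\end{theorem}
\begin{proof}
Keep $r=2^b$ and $k=2\beta b$. In a view, let each $f_a(p)$ now be a nonempty set of at most $d$ positions, and write $f_a(S)=\bigcup_{p\in S}f_a(p)$. Each union in~\eqref{eq:safe} has at most $d\beta k=l/2$ elements, and there are at most $(m^2l^{\,dl})^\beta$ views. The calculation for~\eqref{eq:param}, with $d\beta$ in place of $\beta$, gives $dl\le r/2$ and hence $m^2l^{\,dl}<r^r$. So the proof of Lemma~\ref{lem:exist} applies.

In the algorithm, $v$ lets $f_a(p)$ be the set of positions $q$ such that $c_v(q)$ conflicts with $c_{u_a}(p)$, or $\{1\}$ if there are none. A conflict between the outputs of $v$ and $u=u_a$ would give $q_v\in f_a(q_u)\subseteq f_a(S_{x_a,j_a})$, contrary to the choice of $q_v$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We close with three limitations of the argument and a question.
\begin{enumerate}
\item Maus and Tonoyan asked whether the $\log\beta$ term can be removed from the list size. Our proof does not settle this. The term arises because the union bound over the maps $f_a$ requires $r^r>l^{\,l}$, so that $r>\beta^2$, while the list size is proportional to $\log r$.
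\item The defective list coloring theorem of~\cite{MT20} is a separate result that uses the small pairwise intersections of their construction. Lemma~\ref{lem:exist} makes no statement about these, and we have not reproved that theorem.
\item As with the greedy construction of~\cite{MT20}, finding the family takes a large amount of local computation. The family itself consists of only $mr=O(\beta^4m\log m)$ sets, and the same family serves all lists and color spaces.
\end{enumerate}
\begin{itemize}
\item \textbf{Open Problem:} Find an explicit adaptively cover-free family with comparable parameters, in which a safe index can be computed in time $\poly(\beta,\log m)$.
\end{itemize}

\end{document}
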